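\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hi}{\operatorname{Hilb}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\ba}{(\underline{b};\underline{a})}
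\newcommand{\W}{W(\underline{b};\underline{a})}

\begin{document}
\title[Generic Torelli for determinantal schemes]{A generic Torelli theorem for determinantal schemes of every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\W\subset\Hi(\PP^n)$ be the locus of good determinantal schemes of codimension $c$ given by $t\times(t+c-1)$ matrices of forms of degrees $a_j-b_i$. For all $n\ge c\ge2$, all degrees and every characteristic, we prove that a general member of $\W$ determines its matrix up to row and column operations, and that $\W$ is birational to the moduli space of matrices. The only exception is the family of $c+1$ points in $\PP^c$, $c\ge3$. The essential case is that of finite sets of points. The dimension of $\W$ follows with no numerical hypothesis. We also show that, in characteristic zero and in every codimension $c\ge4$, there is a family of smooth determinantal curves whose closure is a generically non-reduced component of the Hilbert scheme.
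\end{abstract}

\maketitle

\section{Introduction}

This paper is about schemes $X\subset\PP^n$ of codimension $c\ge2$ whose saturated ideal is generated by the maximal minors of a homogeneous $t\times(t+c-1)$ matrix. Fix integers $a_0\le\dots\le a_{t+c-2}$ and $b_1\le\dots\le b_t$, and let the entries have degrees $a_j-b_i$. The schemes of this kind which are generically complete intersections form an irreducible locus $\W\subset\Hi(\PP^n)$. Continuing \cite{El}, \cite{KMMNP} and \cite{KM05}, Kleppe and Mir\'o-Roig consider in \cite{KM11} three problems:
\begin{itemize}
\item[(1)] What is the dimension of $\W$?
\item[(2)] When is $\overline{\W}$ a component of $\Hi(\PP^n)$?
\item[(3)] Is a general point of $\W$ a smooth point of $\Hi(\PP^n)$?
\end{itemize}
The expected answer to (1) is the number $\lambda_c+K_3+\dots+K_c$ of moduli of the matrix, recalled in \eqref{lambda}. It is correct exactly when a general $X$ comes from finitely many inequivalent matrices. So (1) is a weak form of the question whether $X$ determines its matrix.

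Theorem 3.2 of \cite{KM11} gives the expected dimension if $a_0>b_t$ and $a_{t+c-2}>a_{t-2}$ (for $c\ge6$, if $a_0>b_t$ and $a_{t+3}>a_{t-2}$). For $\dim X\ge1$, Kleppe \cite{K14} and Faenzi and Fania \cite{FF} later obtained it assuming only $a_{i-2}\ge b_i$ for $2\le i\le t$. They also answered (2) and (3) affirmatively for $\dim X\ge2$, under mild numerical conditions. Moreover, Faenzi and Fania proved that the matrix of a general $X$ is unique when $\dim X\ge2$ and $a_0>b_t$. For $\dim X=0$ the dimension results of \cite{KM11}, \cite{K11}, \cite{K14} and \cite{K18} require inequalities between the degrees or the vanishing of certain Ext groups. The formula fails for $c+1$ points in $\PP^c$, $c\ge3$ (\cite{K11}, Example 3.3). See \cite{KM23} for a survey.

Our main result, Theorem~\ref{main}, settles the uniqueness question completely. Apart from the family of $c+1$ points just mentioned, a general member of any non-empty $\W$ determines its matrix, also to first order. There is no assumption on the degrees, on $\dim X$ or on the characteristic. This solves (1) in all cases (Corollary~\ref{dim}), and it identifies the function field of $\W$, so that one gets rationality results (Corollary~\ref{rational}). Theorem~\ref{nonred} shows that the answer to (3) is negative for curves, even when $a_0>b_t$ and $\overline{\W}$ is a component.

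As in \cite{FF}, we start from the fact that the canonical module of $X$ is the $(c-1)$-st symmetric power of the cokernel $M$ of the matrix. In \cite{FF} the root is extracted in the divisor class group, which gives no information for points. We show instead that $M$ is determined by a Veronese variety through the image of $X$ under the canonical forms of lowest degree, and we prove that this Veronese variety can be recovered from $X$. For linear matrices this image is the Gale transform studied by Eisenbud and Popescu (\cite{EP}, Section 6). In most cases we recover the Veronese variety by differentiating with respect to the matrix. This strategy is borrowed from the variational Torelli theorems of \cite{CG} and \cite{Do}. The infinitesimal input is Theorem~\ref{vanish}. We end by comparing our results with the conjectures of \cite{KM11}.

\vskip 2mm\noindent{\bf Notation:} The field $k$ is algebraically closed, $R=k[x_0,\dots,x_n]$, $n\ge c\ge2$ and $r=c-1$. We write $S_j$ for symmetric powers, ${}_\mu\!\Hom$ for homomorphisms of degree $\mu$, and $k[\epsilon]$ for the dual numbers. Projective spaces and bundles parametrize quotients. A property holds for a \emph{general} element if it holds on a dense open set.

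\section{Preliminaries}

In this section we recall the standard resolutions and prove the algebraic facts used later. General references are \cite{BV} and \cite{Ei}.

Let $F=\bigoplus_{i=1}^tR(-b_i)$, with basis $u_1,\dots,u_t$, and let $G=\bigoplus_{j=0}^{t+c-2}R(-a_j)$. The group $\bG=\Aut(F)\times\Aut(G)$ acts on $\bH={}_0\!\Hom(G,F)$. Two matrices lie in the same orbit if and only if their cokernels are isomorphic, and the same is true over $k[\epsilon]$. For $\varphi=(f_{ij})\in\bH$ we put
\[
A=R/I_t(\varphi),\qquad X=\Proj(A),\qquad M=\coker\varphi,\qquad f_j=\sum_if_{ij}u_i .
\]
The symmetric algebra of $M$ is $R[u_1,\dots,u_t]/(f_0,\dots,f_{t+c-2})$. On the open set where $X$ has codimension $c$ there is a morphism $\Phi\colon\varphi\mapsto(X)$, which dominates $\overline{\W}$. By \cite{KM11}, (2.2), $\W\neq\emptyset$ if and only if $a_{i-1}\ge b_i$ for all $i$, with at least one strict inequality. We always assume this.

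Suppose $X$ has codimension $c$. Then $A$ and $S_jM$, $1\le j\le c$, have free resolutions of length $c$, so they are maximal Cohen--Macaulay $A$-modules. The resolution of $S_jM$ begins with the strand
\begin{equation}\label{strand}
\wedge^jG\to\wedge^{j-1}G\otimes F\to\dots\to G\otimes S_{j-1}F\to S_jF
\end{equation}
of the Koszul complex of $f_0,\dots,f_{t+c-2}$. Moreover
\begin{equation}\label{can}
\Ext^c_R(A,R)\cong S_rM\bigl(\textstyle\sum a_j-\sum b_i\bigr).
\end{equation}
See \cite{Ei}, A2.6. These resolutions and \eqref{can} are compatible with deformations of $\varphi$. If $X$ is reduced, then $\varphi$ has corank one at the generic points of $X$, so $I_{t-1}(\varphi)$ has grade at least $c+1$.

The stabilizer of $\varphi$ is the unit group of an algebra, hence is smooth. The normal space to the orbit is therefore the cokernel of ${}_0\!\Hom(F,M)\to{}_0\!\Hom(G,M)$. By \cite{K14}, Theorem 3.1 and its proof, whenever $X$ is reduced of codimension $c$ we have
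\begin{equation}\label{lambda}
\dim\bH-\dim\bG\varphi=\lambda_c+K_3+\dots+K_c .
\end{equation}
Here, with $[v]=\dim R_v$,
\begin{align*}
\lambda_c&=\sum[a_j-b_i]+\sum[b_i-a_j]-\sum[a_i-a_j]-\sum[b_i-b_j]+1,\\
K_{i+3}&=\sum_{I,J}(-1)^{|J|}\Bigl[a_{t+i+1}-\sum_{j=0}^{t+i}a_j+\sum_{j=1}^tb_j+\sum_{j\in I}a_j+\sum_{j\in J}b_j\Bigr],
\end{align*}
where $I$ is a subset of $\{0,\dots,t+i\}$, $J$ is a multiset in $\{1,\dots,t\}$ and $|I|+|J|=i$.

If $a_j=b_i$, a general matrix is equivalent to the direct sum of $(1)$ and a general matrix of the type obtained by cancelling $a_j$ and $b_i$. After all such cancellations and a shift of degrees we reach a \emph{normalized} type (possibly with $t=1$):
\begin{equation}\label{normal}
a_j\ne b_i\ \text{ and }\ a_{i-1}>b_i\ \text{ for all }i,j,\qquad b_1=0 .
\end{equation}
We call $\ba$ \emph{exceptional} if $n=c\ge3$ and its normalized type is $(0,0;1,\dots,1)$.

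\begin{lemma}\label{general}
Assume \eqref{normal} and let $\varphi$ be general. Then $X$ is reduced. For each irreducible component $Y$ of $X$ there is an index $i$ such that:
\begin{itemize}
\item[(a)] $u_i$ generates $M$ at the generic point of $Y$;
\item[(b)] if $i\ge2$, then $a_{i-2}<b_i$, and the determinant of the upper left $(i-1)\times(i-1)$ block does not vanish on $Y$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $L$ be the space of constant matrices with zeros where $a_j<b_i$. Row $i$ has $m_i\ge t+c-i$ free entries. The locus of matrices of rank $<t$ is the union of the irreducible sets $L_i$ on which the rows $i+1,\dots,t$ are independent and row $i$ lies in their span. The codimension of $L_i$ is $m_i-(t-i)\ge c$, with equality only if $i=1$ or $a_{i-2}<b_i$. In that case the upper left block is invertible at a general point of $L_i$. Near such a point the ideal of maximal minors is generated by the $c$ coordinates of row $i$ modulo the later rows, and these have independent differentials.

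All free entries of $\varphi$ have positive degree, so its $1$-jet at a point of $\PP^n$ is an arbitrary $L$-valued jet. By a dimension count, outside a set of dimension $<n-c$ a general $\varphi$ meets the degenerate locus only at the points just described, and it does so transversally. As $X$ is Cohen--Macaulay, the lemma follows.
\end{proof}

\begin{lemma}\label{koszul}
Assume \eqref{normal}, and let $X$ be reduced of codimension $c$. Let $d>0$, and let $u_1,\dots,u_e$ be the generators of degree $<d$.
\begin{itemize}
\item[(i)] Let $1\le j\le c-1$. An element of $S_jM$ of degree $\le jd$ which is killed by $u_1,\dots,u_e$ is zero.
\item[(ii)] Let $1\le j\le c-2$ and $\delta\le jd$. If $w_i\in(S_{j+1}M)_{\delta+b_i}$, $1\le i\le e$, satisfy $u_iw_l=u_lw_i$, then there is $w\in(S_jM)_\delta$ with $w_i=u_iw$ for all $i$.
\end{itemize}
\end{lemma}

\begin{proof}
We first claim that the Koszul complex of $f_0,\dots,f_{t+c-2}$ is exact at $\wedge^qG\otimes S_lF$ for $q\ge1$ and $1\le l\le c$. Put $h=q+l$. If $h\le c$, this follows from \eqref{strand}. If $h>c$, consider the complex
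\[
0\to\wedge^hG\to\dots\to\wedge^{h-c-1}G\otimes S_{c+1}F
\]
of length $c+1$. At a prime not containing $I_{t-1}(\varphi)$, the matrix is equivalent to the sum of an identity matrix and a row of $c$ elements. The strand of degree $h$ is then quasi-isomorphic to the Koszul complex of this row, which is acyclic. Since $I_{t-1}(\varphi)$ has grade $\ge c+1$, the acyclicity lemma proves the claim.

Now regrade by subtracting $d$ from all the $a$'s and $b$'s. Let $U'=\langle u_1,\dots,u_e\rangle$, and consider the double complex
\[
T^{p,q}=\wedge^pU'^*\otimes\wedge^qG\otimes S_{j+p-q}F ,
\]
with total degree $p-q$. It is formed from the Koszul cochain complex of $u_1,\dots,u_e$ and the Koszul complex of the $f$'s. The data in (i) and (ii) are Koszul $\iota$-cocycles of $u_1,\dots,u_e$ with values in the symmetric algebra of $M$, for $\iota=0$ and $\iota=1$ respectively. They have degree $\le0$ in the new grading. By the claim with $l=j+\iota+1$, they lift to cocycles of the total complex.

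Since $u_1,\dots,u_e$ is a regular sequence in $R[u]$, the $\iota$-th cohomology of the total complex is a subquotient of
\[
\wedge^eU'^*\otimes\wedge^{e-\iota}G\otimes R[u_{e+1},\dots,u_t].
\]
For $\iota=0$ this module lives in degrees $\ge\sum_{i\le e}(a_{i-1}-b_i)>0$. For $\iota=1$ it lives in degrees $\ge d-b_e+\sum_{i<e}(a_{i-1}-b_i)>0$. So our cocycles are coboundaries.
\end{proof}

We finish with a vanishing theorem for bilinear forms. Let $U$ and $V$ be vector spaces of dimensions $s$ and $c+1$. The module $B=\bigoplus_jH^0(\PP(U),\Omega^1(j))$ is generated in degree $2$ by the forms $u\wedge u'=u\,du'-u'du$, subject to the relations
\begin{equation}\label{rel}
u(u'\wedge u'')-u'(u\wedge u'')+u''(u\wedge u')=0 .
\end{equation}
For $0\ne u\in U$, the quotient $B/\langle u\wedge U\rangle$ is killed by $u$, and it is the analogous module for $U/ku$. Given $g_1,\dots,g_{s+c-1}\in V\otimes U$, we define the bigraded module
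\[
D=(k[V]\otimes B)\big/\langle g_l\wedge u\ :\ 1\le l\le s+c-1,\ u\in U\rangle ,
\]
where $k[V]$ is the symmetric algebra. The vanishing of $D_{i,j}$ is an open condition on the $g_l$. For $j\ge2$ it implies the vanishing of $D_{i,j+1}$. We write $\theta_{ab}=u_a\wedge u_b$ for a basis $(u_a)$ of $U$.

\begin{theorem}\label{vanish}
Let $s\ge4$ and $c\ge1$, and let the $g_l$ be general. Then $D_{s-3,j}=0$ for $j\ge\max(2,c-1)$.
\end{theorem}

\begin{proof}
For $c=1$ take $g_a=h_au_a$, with the $h_a\in V$ pairwise independent. Then $h_a$ and $h_b$ kill $\theta_{ab}$, so $D_{1,2}=0$.

For $s\ge5$ and $c\ge2$ take $g_1=hu_1$ with $0\ne h\in V$, and the other forms general. Then $D/hD$ is the module for $(s,c-1)$. Also, $hD$ is a quotient of $D/\langle u_1\wedge U\rangle$, the module for $(s-1,c)$, with the first degree raised by one. By induction it remains to treat $s=4$, $c\ge2$.

\vskip 2mm\noindent\underline{Case 1: $c=2$.} With $V=\langle x,y,z\rangle$, take $g_1,\dots,g_5$ to be
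\[
xu_1+yu_2,\quad zu_1+xu_3,\quad xu_2+(y+z)u_3,\quad xu_1+yu_4,\quad xu_2+zu_4 .
\]
A form $hu_a+h'u_b$ gives $h\theta_{ab}=h'\theta_{ab}=0$. The relations $g_2\wedge u_2$, $g_3\wedge u_1$, $g_1\wedge u_3$, $g_4\wedge u_2$ and $g_5\wedge u_1$ then show in turn that $V$ kills $\theta_{12}$, $\theta_{13}$, $\theta_{23}$, $\theta_{24}$ and $\theta_{14}$. Finally $g_2\wedge u_4$, $g_4\wedge u_3$ and $g_5\wedge u_3$ give $V\theta_{34}=0$.

\vskip 2mm\noindent\underline{Case 2: $c=3+\kappa$ with $\kappa\ge0$.} Use bases $u_0,\dots,u_3$ of $U$ and $x,x',\bar x,\bar x',y_1,\dots,y_\kappa$ of $V$. Take the forms $y_l\lambda_l$, with $\lambda_l\in U$ for $1\le l\le\kappa$, and the two blocks
\[
xu_j-x'u_{j-1}+\psi_j,\qquad \bar xu_j-\bar x'u_{j-1}+\bar\psi_j\qquad(j=1,2,3),
\]
where $\psi_j,\bar\psi_j\in\langle y_1,\dots,y_\kappa\rangle\otimes U$. Put $E=\bigoplus_jD_{1,j}$. We show that $E_{\kappa+2}=0$ for general $\lambda,\psi,\bar\psi$. Adding relations of the first block gives, for $a<b$,
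\begin{equation}\label{elim}
x\theta_{ab}=\sum_{a<j\le b}\psi_j\wedge u_{a+b-j},\qquad
x'\theta_{ab}=\sum_{a<j\le b}\psi_j\wedge u_{a+b+1-j},
\end{equation}
and similarly for the second block. So $E$ is a quotient of $\bigoplus_ly_l\,B/\langle\lambda_l\wedge U\rangle$. This settles $\kappa=0$.

Suppose $\psi_3=0$, and put $e_i=\psi_2\wedge u_i$ and $e_i'=\psi_1\wedge u_i$. Substituting \eqref{elim} in \eqref{rel} gives eight relations in $E_3$, for $i=0,1$:
\begin{equation}\label{eight}
\begin{aligned}
u_0e_{i+1}-u_1e_i&=u_1e'_{i+1}-u_2e'_i,\\
u_0e_{i+2}-u_1e_{i+1}&=u_1e'_{i+2}-u_3e'_i,\\
u_2e_{i+1}-u_3e_i&=u_3e'_{i+1}-u_2e'_{i+2},\\
u_2e_{i+2}-u_3e_{i+1}&=0 .
\end{aligned}
\end{equation}

For $\kappa=1$ we claim that these relations can be made to span $y_1(B/\langle\lambda_1\wedge U\rangle)_3$. Multiply $\psi_1$ by a parameter and let it tend to zero. The limit of the span contains the relations
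\[
u_0e_{i+1}=u_1e_i,\quad u_2e_{i+1}=u_3e_i\quad(i=0,1,2),\qquad u_2e'_1=u_3e'_0,\quad u_2e'_3=u_3e'_2 .
\]
Choose $\lambda_1=u_0-u_3$, $\psi_2=y_1u_1$ and $\psi_1=y_1u_2$. Indices can now be read modulo $3$, and the first six relations say that $u_1e_i=u_0e_{i+1}=u_2e_{i+2}$. Since $e_1=0$, they kill $y_1U(u_1\wedge U)$. The last two kill the remaining elements $y_1u_0\theta_{02}$ and $y_1u_2\theta_{02}$. This proves the claim. Only one block was used. For $\kappa=2$ we use the second block for $y_2$, and again $E_3=0$.

Let $\kappa\ge3$. The form $\lambda_l$ kills the image of $y_lB$ in $E$, and $E/y_lB$ is the module for $\kappa-1$. By induction $\lambda_lE_{\kappa+1}=0$. Hence $E_{\kappa+2}=\bar E_{\kappa+2}$, where $\bar E=E/(\lambda_1,\dots,\lambda_\kappa)E$. For $\kappa\ge4$ the $\lambda_l$ span $U$ and we are done.

For $\kappa=3$ it suffices to give one example with $\bar E_5=0$. Choose a basis $\lambda_1,\lambda_2,\lambda_3,w$ of $U$ with $u_0u_3-u_1u_2\notin(\lambda_1,\lambda_2,\lambda_3)$. Let $\psi_2=(y_1+y_3)w$ and $\bar\psi_2=(y_2+y_3)w$, and let the other $\psi_j,\bar\psi_j$ be zero. By \eqref{rel}, $\bar E_5$ is spanned by the elements $y_iw^3(w\wedge\lambda_l)$. By \eqref{eight}, $(u_0u_3-u_1u_2)e_i=0$ for all $i$, and likewise for the second block. So $yw^2(w\wedge\lambda_l)=0$ in $\bar E$ for the three independent forms $y=y_1+y_3$, $y_2+y_3$, $y_l$. Thus $\bar E_5=0$.
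\end{proof}

\section{Birational type and dimension of the determinantal locus}

Until Theorem~\ref{main} we assume \eqref{normal} and $c\ge3$. Let $U=F_0$ and $s=\dim U$. Since $a_0>0$, we have $(S_rM)_0=S_rU$. We identify $\PP(U)$ with the Veronese variety $\Sigma\subset\PP(S_rU)$ and denote its normal bundle by $\cN$. Twists of $\cN$ refer to $\cO_{\PP(U)}(1)$. A \emph{translate} of $\Sigma$ is its image under a projectivity.

If $\varphi$ has corank one at $p\in X$ and $U$ generates $M$ at $p$, we get a point $z_p\in\Sigma$. Let $Z(\varphi)$ be the set of these points. We fix a linear subspace $\PP^c=\PP(V)\subset\PP^n$, and let $\Gamma(\varphi)\subset\PP^c\times\Sigma$ be the set of pairs $(p,z_p)$ with $p\in\PP^c$.

Let $\Lambda$ be $k$ or $k[\epsilon]$. A \emph{companion} of $\varphi$ is a matrix $\varphi'\in\bH\otimes\Lambda$ with $I_t(\varphi')=I_t(\varphi)\otimes\Lambda$, which reduces to $\varphi$ if $\Lambda=k[\epsilon]$. Put $M'=\coker\varphi'$. By \eqref{can} there is an isomorphism
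\[
\sigma\colon S_rM'\to S_rM\otimes\Lambda ,
\]
which we take to reduce to the identity if $\Lambda=k[\epsilon]$. Its degree zero part gives a projectivity $\alpha$ of $\PP(S_rU)$ over $\Lambda$ which carries the point $z'_p$ defined by $\varphi'$ to $z_p$. In particular
\begin{equation}\label{contain}
Z(\varphi)\subset\alpha(\Sigma).
\end{equation}

\begin{proposition}\label{root}
Let $\varphi$ be as in Lemma~\ref{general}, and let $\varphi'$ be a companion of $\varphi$. If $\alpha(\Sigma)=\Sigma$ over $\Lambda$, then $M'\cong M\otimes\Lambda$.
\end{proposition}

\begin{proof}
We write $M$ for $M\otimes\Lambda$. Lemma~\ref{koszul} remains true for this module. After rescaling $\sigma$, its degree zero part is $S_r\gamma$ for an isomorphism $\gamma\colon M'_0\to M_0$.

Let $Q=\prod_YQ_Y$ be the graded total ring of fractions of $A\otimes\Lambda$, where $Y$ runs over the components of $X$. We embed $M$ and $M'$ in $Q$ as graded fractional ideals. For $j\le c$ their symmetric powers are torsion free, so they equal the ordinary powers $M^j$ and $M'^j$. Thus $\sigma$ is multiplication by a unit $\eta\in Q_0$, and $\eta M'^r=M^r$.

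Call $Y$ \emph{$d$-active} if $M_d$ has non-zero image in $Q_Y$. By Lemma~\ref{general}, this means that $b_i\le d$ for the index $i$ attached to $Y$, and then $u_i$ is a unit of $Q_Y$. We prove by induction on $d\ge0$ that, after multiplying $M'$ by a unit,
\begin{equation}\label{ind}
M'_j=M_j\ \text{ for }j\le d,\qquad\eta=1\ \text{ on all $d$-active components}.
\end{equation}

We first construct a $\Lambda$-linear bijection $M'_d\to M_d$, $v'\mapsto v$, such that $v=v'$ on the $(d-1)$-active components and
\begin{equation}\label{prod}
\eta\,v'_1\cdots v'_r=v_1\cdots v_r\qquad\text{for all }v'_1,\dots,v'_r\in M'_d .
\end{equation}
For $d=0$ we take $\gamma$. Let $d>0$, and let $P=(u_1,\dots,u_e)\subset M\cap M'$ be generated by the elements of degree $<d$. For $v'\in M'_d$ we have $v'P^{r-1}=\eta v'P^{r-1}\subset M^r$.

Suppose that $v'P^j\subset M^{j+1}$ for some $1\le j\le r-1$, and let $\mu$ be a product of $j-1$ generators of $P$. Apply Lemma~\ref{koszul}(ii) to the elements $v'\mu u_i$. We get $w\in M^j$ which agrees with $v'\mu$ on the $(d-1)$-active components. If $j\ge2$, then $\deg w<jd$, so $w\in PM^{j-1}$. In this case $w$ and $v'\mu$ both vanish on the other components, and we obtain $v'P^{j-1}\subset M^j$. Descending to $j=1$, we find $v\in M_d$ which agrees with $v'$ on the $(d-1)$-active components.

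By Lemma~\ref{koszul}(i), $v$ is unique, so it depends linearly on $v'$. The difference of the two sides of \eqref{prod} lies in $(M^r)_{rd}$ and is killed by $P$. It vanishes by the same lemma. By \eqref{prod} and the reducedness of $X$, the map $v'\mapsto v$ is injective modulo the maximal ideal of $\Lambda$. It is bijective because $M'_d$ and $M_d$ are free of the same rank.

On a $d$-active component choose $v_0\in M_d$ which is a unit there, and put $\zeta=v_0/v'_0$. Then \eqref{prod} gives $\eta=\zeta^r$ and $v=\zeta v'$ for all $v'$ on that component. We have $\zeta=1$ if the component is $(d-1)$-active. On a component which is not $d$-active, put $\zeta=1$. Here $M'_d$ vanishes as well. For $\Lambda=k$ this follows from \eqref{prod}. For $\Lambda=k[\epsilon]$ it holds because the determinant in Lemma~\ref{general}(b), formed with $\varphi'$, kills the first $i-1$ generators of $M'$.

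Replacing $M'$ by $\zeta M'$ and $\eta$ by $\eta\zeta^{-r}$ gives \eqref{ind}. For $d=b_t$ we get $M'=M$.
\end{proof}

We must now recover $\Sigma$. The next remark lets us work with bilinear forms.

\begin{remark}\label{special}
Let $g_1,\dots,g_{s+c-1}\in V\otimes U$ meet transversally in a finite set $\Gamma_0\subset\PP^c\times\PP(U)$. Then every open property of tuples of points which holds for $\Gamma_0$ also holds for a subset of $\Gamma(\varphi)$, for general $\varphi$.

Indeed, we may assume that $n=c$ and that $x_0$ vanishes nowhere on $\Gamma_0$. Consider the matrix with columns
\[
f_j=x_0^{a_j-1}g_{j+1}\quad(0\le j\le s+c-2),\qquad f_{i+c-2}=x_0^{a_{i+c-2}-b_i}u_i\quad(s<i\le t).
\]
The points of $\Gamma_0$, with $u_{s+1}=\dots=u_t=0$, are transversal zeros of the $f_j$ in the projective bundle $\PP(\widetilde F)$. So the universal zero scheme is \'etale over $\bH$ at these points.
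\end{remark}

To connect $\cN$ with the module $D$, let $s\ge3$ and let $\cP$ be the bundle of $1$-jets of $\cO_{\PP(U)}(r)$. There are exact sequences
\begin{equation}\label{jets}
\begin{gathered}
0\to\cN^*(r)\to S_rU\otimes\cO\xrightarrow{\ \jmath\ }\cP\to0,\\
0\to\Omega^1(r)\to\cP\to\cO(r)\to0 .
\end{gathered}
\end{equation}
Hence $H^1(\cN^*(r))=H^0(\cP)/\jmath(S_rU)=B_r$. For $u\in U$ and $w\in S_{r-2}U$, the jet $\jmath(u^2w)$ is divisible by $u$. The section $\xi=\jmath(u^2w)/u$ of $\cP(-1)$ satisfies
\[
u'\xi-\jmath(u'uw)=w\,(u'\wedge u)\qquad\text{for all }u'\in U .
\]
Consequently the image of
\begin{equation}\label{mult}
(g_l)_l\colon\ H^1(\cN^*(r-1))^{s+c-1}\longrightarrow V\otimes H^1(\cN^*(r))=V\otimes B_r
\end{equation}
contains all the elements $w\,(g_l\wedge u)$.

\begin{proposition}\label{small}
Let $s\le3$, let $\ba$ be non-exceptional, and let $\varphi$ be general. Then $\Sigma$ is the only translate of $\Sigma$ containing $Z(\varphi)$, and no non-zero section of $\cN$ vanishes on $Z(\varphi)$.
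\end{proposition}

\begin{proof}
For $s=1$ there is nothing to prove.

For $s=2$, $\Sigma$ is a rational normal curve and $\cN=\cO(r+2)^{r-1}$. So it suffices to find $r+3=c+2$ points in $Z(\varphi)$. If $a_c=1$, then the type is $(0,0;1,\dots,1)$. Hence $n>c$, $X$ is a rational normal scroll, and $Z(\varphi)$ is infinite. If $a_c\ge2$, we argue as in Remark~\ref{special}, using $c$ general bilinear forms and one general form of bidegree $(a_c,1)$. The bilinear forms define a curve isomorphic to $\PP(U)$. The last form cuts $ca_c+1\ge c+2$ distinct points on it.

Let $s=3$ and $N=\binom{c+2}2$. A general set of $N$ points in $\PP^2$ lies on no curve of degree $r+1$, and its Hilbert--Burch matrix is a $(c+1)\times(c+2)$ matrix of linear forms. It is thus the projection of a set $\Gamma_0$ as in Remark~\ref{special}. So it suffices to prove both assertions for $N$ general points of $\Sigma$.

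\vskip 2mm\noindent\underline{Step 1.} Take $g_{c+1}=h_1u_1$ and $g_{c+2}=h_2u_2$, with $h_1,h_2\in V$ and $g_1,\dots,g_c$ general. We claim that $D_{1,2}=0$. To see this, specialize to $h_1=h_2=x_0$, which kills $x_0B_2$, and to
\[
g_l=x_lu_1+\beta_lx_lu_2+x_{l+1}u_3 ,
\]
where $l\in\{1,\dots,c\}$ is read modulo $c$ and the scalars $\beta_l$ are distinct. These forms give
\[
x_{l+1}\theta_{13}=-\beta_lx_l\theta_{12},\qquad x_{l+1}\theta_{23}=x_l\theta_{12},\qquad x_l\theta_{13}=-\beta_lx_l\theta_{23}.
\]
So $(\beta_{l+1}-\beta_l)x_l\theta_{12}=0$, and the claim follows.

Return to general $h_i$ and $g_1,\dots,g_c$. The zero scheme of all the $g_l$ is a union of general linear sections of $\PP^c\times\{\text{point}\}$, of two copies of $\PP^{c-1}\times\PP^1$, and of $\PP^{c-2}\times\PP^2$. It consists of $1+2c+\binom c2=N$ reduced points. Its fibres over $\PP^2$ are linear, so it maps isomorphically onto a set $Z\subset\PP^2$. Each of the lines $u_1=0$ and $u_2=0$ contains $r+2$ points of $Z$, including their common point $z$.

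Tensor the resolution
\[
0\to V^*\otimes\cO(-r-3)\to\cO(-r-2)^{c+2}\to\cI_Z\to0
\]
with $\cN$. By \eqref{jets}, $H^0(\cN(-r-2))=H^2(\cN^*(r-1))^*=0$. Therefore $H^0(\cN\otimes\cI_Z)$ is dual to the cokernel of \eqref{mult}, which vanishes since $D_{1,r}=0$. By semicontinuity this proves the second assertion.

\vskip 2mm\noindent\underline{Step 2.} Let $\nu\in H^0(\cN)$ vanish on $Z\setminus\{z\}$. For $i=1,2$, an element of $u_i^2S_{r-2}U$ gives a section of $\cN^*(r)$ on the line $u_i=0$. Its pairing with $\nu$ has degree $r$ and $r+1$ zeros, so it vanishes at $z$ too. These elements span a hyperplane in the fibre of $\cN^*(r)$ at $z$, which is the degree $r$ part of $(u_1,u_2)^2$. Together with Step 1 this gives $h^0(\cN\otimes\cI_{Z\setminus\{z\}})\le1$.

The variety of translates of $\Sigma$ with $N-1$ marked points is irreducible. By semicontinuity of fibre dimension, the translates through $N-1$ general points of $\Sigma$ form a family of dimension at most one. As $\Sigma'$ runs through this family, the isolated points of $\Sigma\cap\Sigma'$ sweep out at most a curve.

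\vskip 2mm\noindent\underline{Step 3.} Suppose that $\Sigma'\ne\Sigma$ contains $N$ general points of $\Sigma$. By Step 2, applied to each point in turn, none of them is isolated in $\Sigma\cap\Sigma'$. So $\Sigma\cap\Sigma'$ contains a reduced curve through all of them. Its degree in $\PP^2\cong\Sigma$ is at least $r+2$.

A general line $L\subset\PP^2\cong\Sigma$ therefore contains $r+2$ points of $\Sigma'$. They span $\langle L\rangle\cong\PP^r$, so they are linearly dependent. Now $r+2$ points of a plane which impose dependent conditions on forms of degree $r$ are collinear. Hence these points lie on a line $L'$ of $\PP^2\cong\Sigma'$, and $\langle L'\rangle=\langle L\rangle$. For two general lines, $\langle L_1\rangle\cap\langle L_2\rangle$ is the single point $L_1\cap L_2$, and it contains $L'_1\cap L'_2\ne\emptyset$. So a general point of $\Sigma$ lies on $\Sigma'$, a contradiction.
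\end{proof}

For $s\ge4$ we use the points $p$ as well as the points $z_p$. We say that a translate $\Sigma'$ is \emph{rigid along} a set $\Gamma$ if $\Gamma\subset\PP^c\times\Sigma'$ and no non-zero section of $\cT_{\PP^c}(-1)\boxtimes\cN_{\Sigma'}$ vanishes on $\Gamma$. A section of this bundle is a linear map $V\to H^0(\cN_{\Sigma'})$, $x\mapsto\nu_x$. It vanishes at $(p,z)$ if and only if $\nu_x(z)=0$ whenever $x(p)=0$. Rigidity implies that no non-zero section of $\cN_{\Sigma'}$ vanishes on the projection of $\Gamma$.

\begin{lemma}\label{rigid}
If $s\ge4$ and $\varphi$ is general, then $\Sigma$ is rigid along $\Gamma(\varphi)$.
\end{lemma}

\begin{proof}
By Remark~\ref{special} we may replace $\Gamma(\varphi)$ by the zero set $\Gamma_0$ of $m=s+c-1$ general bilinear forms. Let $\cE=\cT_{\PP^c}(-1)\boxtimes\cN$, and let $\cK_i=\cO(-i,-i)^{\binom mi}$ be the terms of the Koszul resolution of $\cI_{\Gamma_0}$. It suffices to show that $H^{i-1}(\cE\otimes\cK_i)=0$ for $1\le i<m$, and that
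\begin{equation}\label{last}
H^{m-1}(\cE\otimes\cK_m)\to H^{m-1}(\cE\otimes\cK_{m-1})
\end{equation}
is injective.

Put $j=m-i$. The Serre dual of $H^{i-1}(\cE(-i,-i))$ is
\[
H^{j+1}\bigl(\Omega^1_{\PP^c}(s-1-j)\boxtimes\cN^*(r-j)\bigr).
\]
For $0\le j<m$, the first factor has cohomology only if $j\le s-3$, in degree $0$, or if $j=s-1$, in degree $1$. Since $r\ge2$ and $s\ge4$, the sequences \eqref{jets} give $H^{j+1}(\cN^*(r-j))=0$ for $1\le j\le s-3$, and $H^{s-1}(\cN^*(r-s+1))=0$. This proves the required vanishing.

The dual of \eqref{last} is the map
\[
H^0(\Omega^1_{\PP^c}(s-2))\otimes H^1(\cN^*(r-1))^m\to H^0(\Omega^1_{\PP^c}(s-1))\otimes B_r
\]
induced by \eqref{mult}. The map $S_{s-4}V\otimes H^1(\cN^*(r-1))^m\to S_{s-3}V\otimes B_r$ is surjective, because $D_{s-3,r}=0$ by Theorem~\ref{vanish}. As $\wedge^2V\otimes S_{s-3}V$ maps onto $H^0(\Omega^1_{\PP^c}(s-1))$, the dual of \eqref{last} is surjective too.
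\end{proof}

\begin{proposition}\label{large}
If $s\ge4$ and $\varphi$ is general, then $\Sigma$ is the only translate which is rigid along $\Gamma(\varphi)$.
\end{proposition}

\begin{proof}
We may assume $n=c$. The assertion is a constructible condition on $\varphi$, so we may take for $\varphi$ the geometric generic point of $\bH$. Let $\KK$ be the separable closure of $k(\bH)$. By Lemma~\ref{general}, the $f_j$ meet transversally in $\PP(\widetilde F)$. Their zeros, and hence the points $(p,z_p)$, are defined over $\KK$.

Let $\Sigma'$ be rigid along $\Gamma(\varphi)$, and put $Z=Z(\varphi)$. Since $H^0(\cN_{\Sigma'}\otimes\cI_Z)=0$, $\Sigma'$ is a reduced isolated point of the Hilbert scheme of subschemes containing $Z$. So it is defined over $\KK$.

Every $k$-derivation $\partial$ of $\KK$ gives a first-order deformation of $\Sigma'$, by base change along $1+\epsilon\partial$. The corresponding section $\nu_\partial\in H^0(\cN_{\Sigma'})$ has at $z_p$ the value
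\[
\nu_\partial(z_p)=\partial z_p\bmod T_{z_p}\Sigma' .
\]
Fix $\psi\in{}_{-1}\!\Hom(G,F)$, with columns $\psi_j$. For $x\in V$ let $\partial_{x\psi}$ be the derivation given by the constant vector field $x\psi$ on $\bH$. Let $\tilde p$ be the zero of the $f_j$ over $p$. Differentiating $f_j(\tilde p)=0$ in the chart $x_0=1$ gives
\[
df_j(\partial_{x\psi}\tilde p)=-x(p)\,\psi_j(\tilde p).
\]
The $df_j$ are a basis of the cotangent space at $\tilde p$. Hence $\partial_{x\psi}z_p=x(p)\,\partial_{x_0\psi}z_p$. So the section $x\mapsto\nu_{\partial_{x\psi}}$ vanishes on $\Gamma(\varphi)$, and by rigidity it is zero. By \eqref{normal} the matrices $x\psi$ span $\bH$. We conclude that $\nu_\partial=0$ for every $\partial$. In other words, the ideal of $\Sigma'$ is stable under all derivations, acting on the coefficients.

Let $J\subset S_{2r}U\otimes\KK$ be the space of restrictions to $\Sigma$ of the quadrics containing $\Sigma'$. It is stable under all $\partial$, and it vanishes on $Z$. For $q\in J$ and $z\in Z$ we get, in affine coordinates,
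\[
0=\partial(q(z))=(\partial q)(z)+dq(\partial z)=dq(\partial z).
\]
The vectors $\partial z$ span $T_z\Sigma$, as one sees from the vector fields induced by $GL(U)\subset\bG$. So the first partial derivatives of the elements of $J$ vanish at $z$. They again span a space stable under all $\partial$. By induction, all iterated partial derivatives of $q$ vanish at $z$.

In characteristic zero this gives $q=0$. In characteristic $\ell>0$ it says that $q$ lies in the Frobenius power $I_z^{[\ell]}$ for every $z\in Z$. By flatness of Frobenius, $q\in I_Z^{[\ell]}$. Now $I_Z$ contains no non-zero form of degree $r$, since its product with a non-zero section of $\cN_{\Sigma'}\otimes\cO_{\PP(S_rU)}(-1)$ would contradict rigidity. So $I_Z^{[\ell]}$ starts in degree $\ge\ell(r+1)>2r$, and again $q=0$.

Thus $J=0$. As $\Sigma'$ is cut out by quadrics, $\Sigma=\Sigma'$.
\end{proof}

We now drop the assumptions made at the beginning of this section.

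\begin{theorem}\label{main}
Let $n\ge c\ge2$, and suppose that $\W\ne\emptyset$ and that $\ba$ is not exceptional. Then the fibre of $\Phi$ through a general $\varphi\in\bH$ is, as a scheme, the orbit $\bG\varphi$. In particular a general $X\in\W$ determines its matrix up to row and column operations, and
\[
k\bigl(\overline{\W}\bigr)=k(\bH)^{\bG}.
\]
\end{theorem}

\begin{proof}
We claim that there is a dense open set $\bH^\circ\subset\bH$ with the following property. If $\varphi$ is general, and $\varphi'$ is either a companion in $\bH^\circ$ or a companion over $k[\epsilon]$, then $M'\cong M\otimes\Lambda$.

Splitting off an identity block, we may assume \eqref{normal}. If $c=2$, the claim follows from \eqref{can}. If $c\ge3$, it suffices by Proposition~\ref{root} to show that $\alpha(\Sigma)=\Sigma$. For $\Lambda=k[\epsilon]$, \eqref{contain} shows that $\alpha(\Sigma)$ corresponds to a section of $\cN$ vanishing on $Z(\varphi)$. This section is zero by Proposition~\ref{small} or Lemma~\ref{rigid}. For $\Lambda=k$ and $s\le3$ we use \eqref{contain} and Proposition~\ref{small}. For $\Lambda=k$ and $s\ge4$, let $\bH^\circ$ be a dense open set on which Lemma~\ref{rigid} holds. Then $\Sigma$ is rigid along $\Gamma(\varphi')$, so $\alpha(\Sigma)$ is rigid along $\Gamma(\varphi)$, and Proposition~\ref{large} applies. This proves the claim.

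The set $\bH^\circ$ is dense in a general fibre of $\Phi$. By the claim, $\bG\varphi$ is dense in its fibre. All orbits in this fibre have the same dimension, by \eqref{lambda}. So the fibre is $\bG\varphi$ as a set.

If $\psi$ is tangent to the fibre, then $\varphi+\epsilon\psi$ is a companion, because its ideal of maximal minors is saturated. By the claim it is equivalent to $\varphi$ over $k[\epsilon]$. So $\psi$ is tangent to the orbit, and the fibre is reduced. Thus $\Phi$ is separable and its general fibre is one orbit, which gives the equality of function fields.
\end{proof}

\begin{corollary}\label{dim}
Let $n\ge c\ge2$ and $\W\ne\emptyset$. If $\ba$ is not exceptional, then
\[
\dim\W=\lambda_c+K_3+\dots+K_c .
\]
If $\ba$ is exceptional, then $\dim\W=c(c+1)$, which is smaller by $c-2$.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem~\ref{main} and \eqref{lambda}. In the exceptional case a general $X$ consists of $c+1$ linearly independent points, and all such sets are projectively equivalent. The number of moduli of the matrix is then $c(c+1)+c-2$; cf.\ \cite{K11}, Example 3.3.
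\end{proof}

In particular, the exception in Theorem~\ref{main} is necessary.

\begin{corollary}\label{rational}
Let $\operatorname{char}k=0$, and let $\ba=(0,\dots,0;d,\dots,d)$, $d\ge1$, be non-exceptional. Put $h=\gcd(t,c-1)$. Then $\W$ is rational if $h\le4$, and stably rational if $h$ divides $420$.
\end{corollary}

\begin{proof}
Here $\bH$ is the space of representations of a Kronecker quiver with dimension vector $(t+c-1,t)$. A general one has only scalar endomorphisms, since its columns are independent and $\Hom(M,M)=A$ (\cite{KM05}, Lemma 3.2). For such a dimension vector, with greatest common divisor $h$, Schofield \cite{Sch} proved that the moduli space is rational if $h\le4$ and stably rational if $h\mid420$. Now apply Theorem~\ref{main}.
\end{proof}

\section{Non-reduced components along the determinantal locus}

Kleppe showed that $\overline{\W}$ need not be a component when $n-c=1$ (\cite{K11}, Example 4.1). We show that it can also be a component along which the Hilbert scheme is everywhere singular. Our curves are inner projections. Inner projections of other curves appear in the non-reduced components of \cite{CIK}.

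\begin{theorem}\label{nonred}
Let $\operatorname{char}k=0$, $c\ge4$, $n=c+1$ and $W=W(0,1;2,\dots,2)$. A general $X\in W$ is a smooth connected curve of degree $2^{c+1}-1$ and genus $2^c(c-1)+1$, and
\[
\dim W=(c+1)\binom{c+3}2-2,\qquad h^0(\cN_X)=\dim W+1 .
\]
The closure $\overline W$ is the support of a generically non-reduced irreducible component of $\Hi(\PP^{c+1})$.
\end{theorem}

\begin{proof}
Choose coordinates $x_0,\dots,x_c,y$ such that $f_j=q_ju_1-x_ju_2$, where the $q_j$ are general quadrics. In $\PP^{c+2}$, with one more coordinate $z$, the quadrics $q_j-zx_j$ define a general complete intersection curve $C$ through $o=(0:\dots:0:1)$. Projection from $o$ identifies $C$ with $X$, and $z=u_2/u_1$. This gives the degree and the genus. The dimension of $W$ is given by Corollary~\ref{dim}.

Let $p\in X$ correspond to $o$. Let $H$ be the hyperplane class of $\PP^{c+2}$, and let $L=V(x_0,\dots,x_c)$ be the tangent line to $C$ at $o$. We shall use two consequences of generality.
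\begin{itemize}
\item[(a)] The divisor $3p\subset X$ is not contained in a line. Otherwise $4o\subset C$ would lie in a plane, whereas $o$ is a general point of $C$.
\item[(b)] The quadrics through $C\cup L$ form a space of dimension $c$, and they cut out a smooth surface $S$. Indeed $S$ is a general intersection of $c$ quadrics through $L$. It is smooth off $L$ by Bertini's theorem. Along $L$ its Jacobian is a general $c\times(c+1)$ matrix of binary linear forms, which has rank $c$ everywhere.
\end{itemize}

\vskip 2mm\noindent\underline{Step 1: the tangent space.} The projection gives a surjection $\cO_C(2H)^{c+1}=\cN_C\to\cN_X(p)$. Its kernel is the saturation of the subsheaf $\cO_C(H)$ spanned by $\partial/\partial z$. This subsheaf is embedded by $(x_0,\dots,x_c)$, which vanishes exactly on $2p$. Hence we have
\[
0\to\cO_C(H+p)\to\cO_C(2H-p)^{c+1}\to\cN_X\to0 .
\]
Since $K_C=(c-1)H$, we have $H^0(jH+p)=H^0(jH)$ for $j\le c-2$. So the first map has, on $H^0$, a cokernel of dimension
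\[
(c+1)\Bigl(\binom{c+4}2-c-2\Bigr)-(c+3)=\dim W .
\]
Its kernel on $H^1$ is dual to the cokernel of
\[
(x_0,\dots,x_c)\colon H^0((c-3)H)^{c+1}\to H^0((c-2)H-p).
\]
The coordinate ring of $C$ modulo $(x_0,\dots,x_c)$ is $k[y,z]/(y^2)$. So this cokernel has dimension one, and $h^0(\cN_X)=\dim W+1$.

\vskip 2mm\noindent\underline{Step 2: arcs through $(X)$.} It remains to show that every flat deformation $\mathcal X\subset\PP^{c+1}_T$ of $X$ over $T=k[[\tau]]$ has its generic fibre in $\overline W$.

As $X$ is an arithmetically Cohen--Macaulay curve, the coordinate ring $A_T$ of $\mathcal X$ is a flat deformation of $A$. A twist $\omega$ of its relative canonical module is a flat deformation of $S_rM$. Lift $u_1^r$ and $u_1^{r-1}u_2$ to $w_0\in\omega_0$ and $w_1\in\omega_1$. The $T$-module $\omega_2/(A_T)_2w_0$ is free of rank two. Its special fibre has the basis $yu_1^{r-1}u_2$, $u_1^{r-2}u_2^2$. The map
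\[
\mu\colon R_1\otimes T\to\omega_2/(A_T)_2w_0,\qquad x\mapsto xw_1,
\]
has kernel $\langle x_0,\dots,x_c\rangle$ on the special fibre. So its generic rank is one or two. In either case $\ker\mu$ is a direct summand.

If the rank is one, we get relations $x'_jw_1=q'_jw_0$, $0\le j\le c$, where $x'_j$ and $q'_j$ lift $x_j$ and $q_j$. The minors $x'_iq'_j-x'_jq'_i$ vanish on $\mathcal X$. They generate its ideal, by flatness and Nakayama's lemma. So the generic fibre lies in $W$.

\vskip 2mm\noindent\underline{Step 3: the rank is not two.} Suppose that it is. A basis of $\ker\mu$ gives $c$ relations $x'w_1=q'w_0$. The quadrics $q'-zx'$ define a flat family of surfaces $\mathcal S\subset\PP^{c+2}_T$, whose special fibre contains $C$.

On the geometric generic fibre of $\mathcal X$, let $\Delta$ be the polar divisor of the rational section $w_1/w_0$ of $\cO(1)$. By projective normality, $\ker\mu$ consists there of the linear forms vanishing on $\Delta$. So $\Delta$ spans a line. It is contained in the divisor of $w_0$, which specializes to $rp$. By (a), $\deg\Delta=2$.

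Let $\mathcal C\subset\mathcal S$ be the closure of the graph of $z=w_1/w_0$ over $\mathcal X\setminus V(w_0)$. Its generic fibre is geometrically integral, of degree $\deg X+2=\deg C+1$. Its special fibre contains $C$ with multiplicity one, and any other component projects to $p$. The special fibre is therefore the cycle $C+L$.

By (b), the special fibre of $\mathcal S$ is $S$. So $\mathcal S$ is smooth over $T$, and $\mathcal C$ is a Cartier divisor. The line bundle $\cO_{\mathcal S}(\mathcal C-2H)$ restricts to $\cO_S(L)$. Since $K_S=(c-3)H$, we have
\[
H^1(\cO_S(L))=H^1(\cI_{L/S}(c-3))^*=0 .
\]
So the section defining $L$ lifts, and the generic fibre of $\mathcal S$ contains a line in the class $\mathcal C-2H$. By adjunction $L^2=1-c$. This line and the generic fibre of $\mathcal C$ are distinct integral curves with intersection number
\[
(2H+L)\cdot L=3-c<0,
\]
which is impossible.

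Hence $\overline W$ is an irreducible component. By Step 1 it is generically non-reduced.
\end{proof}

\begin{remark}
For $c=4$ we obtain projectively normal curves of degree $31$ and genus $49$ in $\PP^5$. They form a component of dimension $103$, whose general tangent space has dimension $104$.
\end{remark}

\section{The conjectures}

Conjecture 4.1 of \cite{KM11} predicts that $\dim\W=\lambda_c+K_3+\dots+K_c$ under certain inequalities between the degrees, except for the zero-dimensional family $W(0,0;1,\dots,1)$. For $n>c$ it was proved in \cite{K14} and \cite{FF}.

For $n=c$ its hypothesis implies that $a_{i-2}>b_i$ for $2\le i\le t$. Up to a shift, an exceptional type is obtained from $(0,0;1,\dots,1)$ by inserting the same integers in both sequences. Inserting an integer $\le0$ forces $a_0\le b_2$, and inserting an integer $\ge1$ forces $a_{t-2}\le b_t$. So the only exceptional type which satisfies the hypothesis is the one that the conjecture excludes. Corollary~\ref{dim} therefore proves the whole conjecture, and it shows that the inequalities can be dropped.

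Conjecture 4.2 of \cite{KM11} says that $\overline{\W}$ is a generically smooth component if $a_0>b_t$, $c\ge5$ and $n-c\ge2$. It was also proved in \cite{K14} and \cite{FF}. By Theorem~\ref{nonred}, the smoothness assertion does not extend to $n-c=1$ in any codimension $c\ge4$, even if one assumes in addition that $\overline{\W}$ is a component. We have not determined all the families of determinantal curves for which this happens.

\end{document}
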